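\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Distributed Optimal Secondary Frequency Control under Arbitrary Time-Varying Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal secondary frequency control depends on messages that may arrive late, out of order, or not at all. Li, Watson and Lestas proposed a primal-dual scheme that converges for all constant delays. We show that an arbitrarily small time-varying delay can destabilize it. We then construct a scheme that restores the frequency and reaches the exact optimal allocation under arbitrary time-varying delays, which may be unbounded and combined with losses and reordering. It is only required that each link keeps delivering newer data. The power system model, the costs and the local information are unchanged. The gains are arbitrary, no leader or time stamp is used, and the guaranteed region of attraction does not depend on the delays. Convergence is exponential for bounded delays and costs with positive curvature. The scheme is nonlinear, and we prove that no linear local policy has the same guarantees. Tie-line constraints, generation bounds and unmeasured demand are also treated.
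\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{econdary} frequency control returns the frequency of a power network to its nominal value after a change in demand. To share the additional generation at least cost, the buses must also agree on a marginal price, and for this they communicate. Sampling, queueing and packet loss make the age of the data at each bus vary with time. This paper asks whether stability and exact optimality can be guaranteed with no bound on that age or on its rate of change.

\textbf{Literature review:}
Primal-dual schemes for frequency control were developed in \cite{li2016,mallada,kasis}. Li, Watson and Lestas \cite{LWL} combined such a scheme with the scattering transformation, which had been used for distributed optimization in \cite{hatanaka}. Their main theorem \cite[Theorem~1]{LWL} gives local convergence to the optimum for strictly convex costs and all \emph{constant} delays. It is the closest result to ours. For distributed averaging controllers, time-varying delays are covered in \cite{schiffer} under delay dependent matrix inequalities.

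Time-varying delays have been studied further in distributed optimization. Bounded delays are allowed for averaging in \cite{HC}, and for economic dispatch with diminishing step sizes in \cite{yang}. The dispatch algorithms of \cite{doost23,doost26} have fixed gains that depend on a delay bound. The recent work \cite{doost26} also needs known delays that agree in the two directions of a link, and leaves the general case open. Random losses are handled in \cite{bastianello}. Under total asynchrony \cite{BT}, where delays may be unbounded, methods with delay-free parameters reach the optimum on a star \cite{wu23}, but only an approximate solution on a general graph \cite{wu24}. One can also suppress asynchrony by numbering the messages and waiting for each round to finish \cite{awerbuch}. We seek instead a time-invariant controller whose messages carry no such information. To our knowledge, none was known to be stable and exact under total asynchrony on general graphs.

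Two ideas in our design come from earlier work. Transfers are communicated as running sums, as in \cite{HVD}. The demand in transit is eventually nonnegative, which keeps the lowest price from falling, as in asynchronous load balancing \cite[Section~7.4]{BT} and in the surplus method of \cite{xu}. The new elements are a rectified exchange of scattering-type variables, and a bound on its solutions obtained from potentials indexed by paths.

\textbf{Contributions:}
\begin{enumerate}
\item Under the assumptions of \cite{LWL}, we obtain stability and exact convergence for arbitrary time-varying delays and losses (Theorem~\ref{thm:main}). A new controller is needed for this (Proposition~\ref{prop:sample}).
\item For delays at most $T$ and costs with positive curvature, we obtain an exponential rate of order $1/T$ (Theorem~\ref{thm:rate}).
\item We show that no linear local policy has the guarantees of Theorem~\ref{thm:main} on all networks (Theorem~\ref{thm:linear}).
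\item We extend the scheme to tie-line constraints, generation bounds and unmeasured demand.
\end{enumerate}

\textbf{Paper Organization:}
Sections~\ref{sec:pre} and~\ref{sec:model} fix the notation and the model. Section~\ref{sec:scheme} contains the controller and the main results. Extensions follow in Section~\ref{sec:ext}, an example in Section~\ref{sec:ex}, and conclusions in Section~\ref{sec:con}. All proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|$ for the maximum norm, $\one$ for an all-one vector, and $[v]_+=\max\{v,0\}$, applied componentwise.

The power network is a connected graph $(N,E)$ with $n=|N|\ge2$ buses. These are divided into generation buses $G\neq\emptyset$ and load buses $L$. The column of the incidence matrix $D$ for a line $(i,j)$ has $-1$ in row $i$ and $1$ in row $j$.

The communication graph is any connected undirected graph on $N$, with neighbor sets $\tilde N_j$, weights $\alpha_{ij}=\alpha_{ji}>0$ and Laplacian $\tilde L$. Let $d_j=\sum_{i\in\tilde N_j}\alpha_{ij}$. For link variables $v_{ij}$ and bus variables $v_i$, respectively, define
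\[
\bar v_j=\sum_{i\in\tilde N_j}\frac{\alpha_{ij}}{d_j}v_{ij},\qquad
(Wv)_j=\sum_{i\in\tilde N_j}\frac{\alpha_{ij}}{d_j}v_i .
\]
Two graph constants appear in the proofs only. The first is $\beta=\min\alpha_{ij}/d_j\in(0,1]$, the minimum being over directed links. For the second, let $h^o\ge0$ be the vector of mean hitting times of bus $o$ for the random walk $W$, so that
\begin{equation}\label{eq:hit}
h^o_o=0,\qquad h^o_j=1+(Wh^o)_j\quad(j\ne o),
\end{equation}
and put $H=\max_{o,j}h^o_j$.

\section{Power System Model}\label{sec:model}
We use the lossless, constant voltage model of \cite{LWL}:
\begin{subequations}\label{eq:plant}
\begin{align}
\dot\eta_{ij}&=\omega_i-\omega_j,\quad f_{ij}=Y_{ij}\sin\eta_{ij},\quad (i,j)\in E,\\
M_j\dot\omega_j&=p^M_j-p^L_j-\Lambda_j\omega_j+(Df)_j,\quad j\in N,\label{eq:swing}\\
\tau_j\dot p^M_j&=-p^M_j+k_{g,j}u_j,\quad j\in G .
\end{align}
\end{subequations}
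Here $\eta\in\im D^T$ collects the differences of bus angles, $f$ the line flows and $\omega$ the frequency deviations. The generation is $p^M$ and the constant demand is $p^L$. At load buses $M_j=0$ and $p^M_j=0$. All other parameters are positive. The physical state is $\xi=(\eta,(\omega_j,p^M_j)_{j\in G})$, and it determines $\omega_j$ for $j\in L$.

The objective is to reach $\omega=0$ while solving the optimal generation regulation problem
\begin{equation}\label{eq:ogr}
\textbf{OGR:}\ \ \min_{p^M}\sum_{j\in G}Q_j(p^M_j)\ \ \text{s.t.}\ \sum_{j\in G}p^M_j=\sum_{j\in N}p^L_j .
\end{equation}
The next two assumptions are those of \cite{LWL}.

\begin{assumption}\label{as:cost}
Each $Q_j:\mathbb R\to\mathbb R$ is strictly convex and of class $C^1$. Problem \eqref{eq:ogr} has a solution $p^{M,*}$, and \eqref{eq:plant} has an equilibrium $\xi^*$ with this generation and with $\omega=0$.
\end{assumption}

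\begin{assumption}\label{as:angle}
At $\xi^*$, every line satisfies $|\eta^*_{ij}|<\pi/2$.
\end{assumption}

We write $\lambda^*$ for the common value of $Q_j'(p^{M,*}_j)$, $j\in G$.

\section{Primal-dual Scheme With Time-Varying Delays}\label{sec:scheme}
We begin with the controller of \cite{LWL} and its failure under sampling. We then reformulate the bus equations, design the communication protocol, and state the convergence results.

\subsection{Controllers}
Given a power command $p^c_j$, the generation input in \cite{LWL} is
\begin{equation}\label{eq:input}
u_j=k_{c,j}\big(p^c_j-\omega_j-Q_j'(p^M_j)\big)+p^M_j/k_{g,j},
\end{equation}
with $k_{c,j}>0$. We keep this input. Let $y_j=(\zeta_j,-p^c_j)^T$, where $\zeta_j$ is an auxiliary variable, and let $E_s=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. The command dynamics and scattering transformation of \cite{LWL} can be written as
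\begin{equation}\label{eq:old}
\begin{aligned}
&\dot\rho_j=-\rho_j+\nu_j,\qquad \dot y_j=-\rho_j+2\nu_j,\\
&\nu_j=\textstyle\sum_{i\in\tilde N_j}\alpha_{ij}(q_{ij}-E_sy_j)+(0,\,p^M_j-p^L_j)^T,\\
&(q_{ij}+y_j)(t)=-E_s(q_{ji}-y_i)(t-T_{ij}).
\end{aligned}
\end{equation}
Sampling is known to destroy passivity \cite{stramigioli}. For \eqref{eq:old} it also destroys stability, however fast it is.

\begin{proposition}\label{prop:sample}
Consider two identical generation buses with $Q_j(x)=x^2/2$, $p^L=0$ and $\alpha_{12}=1$. Let both delays equal $T_s+(t\bmod T_s)$. For every sufficiently small $T_s>0$, system \eqref{eq:plant}, \eqref{eq:input}, \eqref{eq:old} has solutions with arbitrarily small initial data and unbounded $p^c$.
\end{proposition}
See Appendix~\ref{ap:sample} for the proof.

\subsection{Reformulation of the Primal-dual Control}
Let $x_j$ be the generation scheduled at bus $j$. After reversing the sign of $\zeta$, the steady-state conditions of \eqref{eq:old} become $\tilde Lp^c=0$ and $x=p^L-\tilde L\zeta$. We let each bus satisfy its own rows of these equations at all times.

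For each neighbor $i$, bus $j$ stores a pair $r_{ij}=(a_{ij},b_{ij})$. It uses $a_{ij}$ in place of $\zeta_i$, and $\zeta_j-b_{ij}$ in place of $p^c_i$. Thus $(\zeta_j,p^c_j,x_j)$ is defined by
\begin{subequations}\label{eq:bus}
\begin{align}
&\zeta_j=\bar b_j+p^c_j,\qquad x_j=p^L_j+d_j(\bar a_j-\zeta_j),\label{eq:busa}\\
&Q_j'(x_j)=p^c_j\ \ (j\in G),\qquad x_j=0\ \ (j\in L).\label{eq:busb}
\end{align}
\end{subequations}
Solving \eqref{eq:bus} amounts to one scalar proximal step, which is explicit for quadratic costs.

\subsection{Communication Delays and Rectified Scattering}
A \emph{communication pattern} consists of Borel functions $T_{ij}(t)\ge0$ and $\sigma_{ij}(t)\in\{0,1\}$ for each directed link $i\to j$. When $\sigma_{ij}(t)=1$, bus $j$ reads the message sent at time $t-T_{ij}(t)$. Otherwise it reads nothing. The buses do not know the delays. The messages $s_{ij}$ and the stored variables obey
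\begin{subequations}\label{eq:link}
\begin{align}
s_{ij}&=(\zeta_i,\ a_{ji}-p^c_i),\label{eq:msg}\\
\dot r_{ij}&=k_{ij}\sigma_{ij}(t)\big[s_{ij}(t-T_{ij}(t))-r_{ij}\big]_+,\label{eq:rect}
\end{align}
\end{subequations}
with arbitrary gains $k_{ij}>0$. As in \eqref{eq:old}, two scalars travel in each direction of a link. The initial data are $r(0)$ and any bounded Borel history $s(t)$, $t<0$.

\begin{remark}
One may read $\alpha_{ij}\zeta_j$ as the total demand that bus $j$ has passed to bus $i$, and $\alpha_{ij}a_{ji}$ as the part that has arrived. The estimate $\zeta_j-b_{ij}$ then tracks an old price of bus $i$ plus a term for the transfer not yet acknowledged. The more a bus acts on an old low price, the higher that price appears to it.
\end{remark}

Stability will hold for every pattern. For convergence we need the following.

\begin{assumption}\label{as:fresh}
For every directed link and every $t_0\ge0$, the set $\{t:\sigma_{ij}(t)=1,\ t-T_{ij}(t)\ge t_0\}$ has infinite measure.
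\end{assumption}

When $\sigma_{ij}\equiv1$, this includes every delay with $t-T_{ij}(t)\to\infty$. It also allows outages of unbounded length, reordering, and indefinite repetition of old messages.

\begin{lemma}[Well-posedness]\label{lem:well}
Let Assumption~\ref{as:cost} hold. Equations \eqref{eq:bus} have a unique solution, which is a globally Lipschitz function of $r$. Each $\zeta_j$ is nondecreasing in $r$, and adding $c\one$ to $r$ adds $c$ to $\zeta_j$. For all patterns and initial data, \eqref{eq:bus}, \eqref{eq:link} has a unique absolutely continuous solution $r$ on $[0,\infty)$.
\end{lemma}

Write \eqref{eq:msg} as $s=S(r)$. By \eqref{eq:rect}, the equilibria of the controller are the points with $S(r)\le r$.

\begin{lemma}[Optimality]\label{lem:opt}
Let Assumption~\ref{as:cost} hold. The equilibria of the controller form a line $r^*+\mathbb R\one$. On this line $S(r)=r$, $p^c=\lambda^*\one$ and $x=p^{M,*}$.
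\end{lemma}
See Appendix~\ref{ap:basic} for both proofs.

\subsection{Convergence and Optimality}
Since $r$ is nondecreasing in time, the main task is to bound it. We do this when \eqref{eq:busb} has the form
\begin{equation}\label{eq:supply}
x_j=g_j(p^c_j),\quad j\in N,
\end{equation}
where each $g_j:\mathbb R\to\mathbb R$ is continuous and nondecreasing, and $\lambda^*$ is the smallest root of $\sum_jg_j(\lambda)=\sum_jp^L_j$. This holds if every $Q_j'$ maps onto $\mathbb R$, and the general case will be reduced to it. Define
\[
\gamma_j(p)=\frac{g_j(\lambda^*+p)-g_j(\lambda^*)}{d_j},\qquad\Gamma=\sum_{j\in N}\gamma_j .
\]
Then $\Gamma(p)<0$ for $p<0$.

\begin{lemma}[Boundedness]\label{lem:bound}
Assume \eqref{eq:supply}, and let $r^*$ be an equilibrium with $p^c=\lambda^*\one$. Suppose that $r(0)$ and $s(t)$, $t<0$, are within $\eps>0$ of $r^*$. For any $\delta>0$, put
\begin{equation}\label{eq:P}
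\kappa=\frac{2n(H+1)\eps}{|\Gamma(-\delta)|},\qquad P=\delta+2(1+H+\kappa)\eps .
\end{equation}
Then, for every communication pattern,
\begin{equation}\label{eq:bound}
\sup_{t\ge0}\|r(t)-r^*\|\le C\big(P+|\Gamma(-P)|\big),
\end{equation}
where $C$ depends only on the weighted communication graph.
\end{lemma}

\begin{lemma}[Convergence]\label{lem:conv}
Under \eqref{eq:supply} and Assumption~\ref{as:fresh}, $r(t)$ converges to an equilibrium from all initial data.
\end{lemma}
See Appendices~\ref{ap:bound} and~\ref{ap:conv} for the proofs. For the closed loop, the size of the initial data is
\[
\eps=\max\Big\{\|\xi(0)-\xi^*\|,\ \|r(0)-r^*\|,\ \sup_{t<0}\|s(t)-r^*\|\Big\}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:cost} and~\ref{as:angle} hold. Consider \eqref{eq:plant}, \eqref{eq:input}, \eqref{eq:bus}, \eqref{eq:link} with any positive gains, and any controller equilibrium $r^*$.
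\begin{enumerate}
\item As $\eps\to0$, $\sup_{t\ge0}\|(\xi,r)(t)-(\xi^*,r^*)\|\to0$, uniformly over all communication patterns.
\item There is an $\eps_0>0$, independent of the pattern, such that if $\eps\le\eps_0$ and Assumption~\ref{as:fresh} holds, then $(\xi,r)$ converges to an equilibrium. At that equilibrium $\omega=0$ and $p^M$ solves the \textup{OGR} problem \eqref{eq:ogr}.
\end{enumerate}
If the costs are quadratic and the flows are linearized, $f_{ij}=Y_{ij}\eta_{ij}$, then the supremum in 1) is at most a constant times $\eps$, and 2) holds for all initial data.
\end{theorem}
See Appendix~\ref{ap:main} for the proof.

\begin{theorem}\label{thm:rate}
In Theorem~\ref{thm:main}, suppose also that each $Q_j$ is $C^2$ near $p^{M,*}_j$, with $Q_j''(p^{M,*}_j)>0$. There are $\eps_0,C,c>0$ with the following property. For any $T\ge1$, if $\eps\le\eps_0$, $T_{ij}(t)\le T$ and $\int_t^{t+T}\sigma_{ij}\ge1$ for all links and all $t\ge0$, then
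\[
\|\xi(t)-\xi^*\|+\|r(t)-r(\infty)\|\le C\eps\,\mathrm e^{-ct/T}.
\]
\end{theorem}
See Appendix~\ref{ap:rate} for the proof. With $C$ independent of $T$, the order $1/T$ cannot be improved: if all delays equal $T$, a demand step at a load bus changes no generator's command before time $T$.

\subsection{A Limitation of Linear Schemes}
Consider a ring of $n\ge4$ identical generation buses, with linearized flows and $Q_j(x)=x^2/2$. Neighbors communicate with a common delay $T(t)$. A \emph{linear local policy} is a system
\begin{equation}\label{eq:lin}
\begin{aligned}
\mathsf E\dot z_j={}&\mathsf Az_j+\mathsf b_\omega\omega_j+\mathsf b_Lp^L_j\\
&+(\mathsf B_-z_{j-1}+\mathsf B_+z_{j+1})(t-T(t)),
\end{aligned}
\end{equation}
with $p^M_j=\mathsf c^Tz_j$, whose matrices do not depend on $j$ or $n$. The vector $z_j$ includes the generation and controller states. We take $\mathsf E=\operatorname{diag}(I,0)$, with the lower right block of $\mathsf A$ invertible, so that messages may be defined algebraically. Scheme \eqref{eq:input}, \eqref{eq:old} and distributed averaging integral control are of this form.

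Call $T$ \emph{admissible} if it is continuous, $T\ge1$, and $t-T(t)$ is nondecreasing and unbounded. Initial data consist of the differential variables at time $0$ and a bounded Borel history of $z$. Theorem~\ref{thm:main} shows that our scheme has the following properties on every ring.
\begin{itemize}
\item[(U)] For $p^L=0$, solutions are bounded by a constant times the size of the initial data, uniformly over admissible delays.
\item[(C)] For all demands and admissible delays, every solution converges to an equilibrium with $\omega=0$ and optimal $p^M$.
\end{itemize}

\begin{theorem}\label{thm:linear}
Every linear local policy violates \textup{(U)} or \textup{(C)} for all sufficiently large even $n$.
\end{theorem}
See Appendix~\ref{ap:linear} for the proof. As in Theorem~\ref{thm:main}, both properties concern the whole state, including that of the controller.

\section{Extensions}\label{sec:ext}
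We now treat the three extensions considered in \cite{LWL}. Assumptions~\ref{as:cost} and~\ref{as:angle} refer in each case to the problem at hand. The proofs are in Appendix~\ref{ap:ext}.

\subsection{Tie-line Power Flow Constraints}
Partition $N$ into areas $C_k$, each inducing a connected communication subgraph. The net export $\hat P_k$ of area $k$ is prescribed, and is known to one bus $j_k\in C_k$. In steady state this adds to \eqref{eq:ogr} the constraints
\begin{equation}\label{eq:tie}
\textstyle\sum_{j\in C_k}(p^M_j-p^L_j)=\hat P_k\quad\text{for all }k.
\end{equation}
Run \eqref{eq:bus}, \eqref{eq:link} separately in each area that has a generator, with $p^L_{j_k}+\hat P_k$ in place of $p^L_{j_k}$. An area consisting of a single generation bus sets $p^c_j=Q_j'(p^L_j+\hat P_k)$.

\begin{corollary}\label{cor:tie}
Statements 1) and 2) of Theorem~\ref{thm:main} hold for problem \eqref{eq:ogr} with the constraints \eqref{eq:tie}.
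\end{corollary}

\subsection{Generation Boundedness Constraints}
Add the constraints $p^M_j\in I_j=[p_j^{\min},p_j^{\max}]$, and assume $\sum_jp^L_j>\sum_jp^{\min}_j$. For $j\in G$, replace \eqref{eq:busb} and \eqref{eq:input} by
\begin{equation}\label{eq:box}
\begin{aligned}
x_j&=\operatorname*{arg\,min}_{v\in I_j}\big(Q_j(v)-p^c_jv\big),\\
u_j&=\operatorname{sat}_j(x_j-k_j\omega_j)/k_{g,j},
\end{aligned}
\end{equation}
where $\operatorname{sat}_j$ is the projection onto $I_j$ and $0\le k_j<\Lambda_j$. The equilibrium price may now fail to be unique, and we take $r^*$ to have the smallest one.

\begin{corollary}\label{cor:box}
Statements 1) and 2) of Theorem~\ref{thm:main} hold for problem \eqref{eq:ogr} with generation bounds. Moreover, if $p^M_j(0)\in I_j$, then $p^M_j(t)\in I_j$ for all $t\ge0$.
\end{corollary}

\subsection{Observer-based Estimation for Demand}
Fix $T_o>0$. For $t\ge T_o$, replace $p^L_j$ in \eqref{eq:bus} by
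\begin{align*}
\chi_j(t)={}&\frac1{T_o}\int_{t-T_o}^t\big(p^M_j-\Lambda_j\omega_j+(Df)_j\big)\,dt'\\
&-\frac{M_j}{T_o}\big(\omega_j(t)-\omega_j(t-T_o)\big).
\end{align*}
This uses the same measurements as the observer in \cite{kasis,LWL}. For $t<T_o$ use a constant guess $\chi^0_j$.

\begin{corollary}\label{cor:obs}
Statements 1) and 2) of Theorem~\ref{thm:main} hold for this controller, with $\|\chi^0-p^L\|$ included in $\eps$.
\end{corollary}

\section{Example}\label{sec:ex}
Take the network of Proposition~\ref{prop:sample} with controller \eqref{eq:bus}, \eqref{eq:link} and zero initial data, and let the demand step to $p^L=(2\ell,0)$, $\ell>0$. With $m_j=(\bar a_j+\bar b_j)/2$, the messages are $s_{12}=(m_1+\ell,m_1-\ell)$ and $s_{21}=(m_2,m_2)$.

Each of $a_{21}$, $b_{21}$, $a_{12}-\ell$ and $b_{12}+\ell$ can only rise toward a past average of two of the others. Hence none exceeds $\ell$, and the last equals $\ell$ throughout. Under Assumption~\ref{as:fresh} all four tend to $\ell$, since they agree at equilibrium. As $a_{21}=b_{21}$, the command $p^c_1$ equals its optimal value $\ell$ at all times. The command $p^c_2=a_{12}/2$ rises from $0$ to $\ell$ without overshoot. This includes the sampled patterns that destabilize \eqref{eq:old}.

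\section{Conclusion}\label{sec:con}
Rectifying the exchanged variables gives a distributed secondary controller that is stable for every communication pattern, and optimal whenever all links keep delivering newer data. No linear local policy achieves both. The power commands are computed from demand data and scheduled generation, and the effect of persistent measurement errors has not been analyzed. It also remains open whether a linear local policy can tolerate all \emph{bounded} time-varying delays on every graph.

\appendices
\section{Proof of Proposition~\ref{prop:sample}}\label{ap:sample}
Consider solutions on which the two buses agree. Then $\eta=0$ and the system is linear. With $X=(\omega,p^M,\rho,y)$ and $v=q+y$, it reads $\dot X=FX+F_vv$, $y=F_yX$, where $F_yF_v=2I$.

On $[mT_s,(m+1)T_s)$ the signal $v$ has a constant value $v_m$. With $X_m=X(mT_s)$,
\begin{align*}
X_{m+1}&=\mathrm e^{FT_s}X_m+\textstyle\int_0^{T_s}\mathrm e^{Ft}\,dt\;F_vv_m,\\
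v_{m+1}&=-E_s(v_m-2F_yX_m).
\end{align*}
At $T_s=0$ this map has the simple eigenvalue $\ii$. The eigenvalue $z$ and its eigenvector $(X,v)$ therefore continue analytically in $T_s$, and $v$ tends to an eigenvector of $E_s$ as $T_s\to0$. The first equation gives
\[
F_yX=\frac{2T_s}{z-1}\,v+O(T_s^2).
\]
Substituting in the second, and multiplying by the left eigenvector of $-E_s$ for $\ii$, we get
\[
z=\ii\Big(1-\frac{4T_s}{\ii-1}\Big)+O(T_s^2),\qquad |z|=1+2T_s+O(T_s^2).
\]
Both components of $v$, and hence of $F_yX$, are nonzero for small $T_s>0$. So $p^c$ is unbounded along the real or the imaginary part of $z^m(X,v)$, which can be scaled at will.\hfill$\square$

\section{Proofs of Lemmas~\ref{lem:well} and~\ref{lem:opt}}\label{ap:basic}
\begin{proof}[Proof of Lemma~\ref{lem:well}]
Eliminating $\zeta_j$ from \eqref{eq:busa} gives
\[
p^c_j+x_j/d_j=p^L_j/d_j+\bar a_j-\bar b_j .
\]
Along the curve \eqref{eq:busb}, or \eqref{eq:supply}, both $p^c_j$ and $x_j$ are nondecreasing, and the left side takes each real value once. Thus $p^c_j=J_j(\bar a_j-\bar b_j)$ with $J_j$ nondecreasing and $1$-Lipschitz. The claims about $\zeta_j=\bar b_j+J_j(\bar a_j-\bar b_j)$ follow. Since $S$ is globally Lipschitz and $T_{ij}\ge0$, the integral form of \eqref{eq:rect} is a contraction in the norm $\sup_{t\ge0}\mathrm e^{-ct}\|r(t)\|$ for large $c$.
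\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Let $e=S(r)-r$, with components $e^a_{ij}=\zeta_i-a_{ij}$ and $e^b_{ij}=a_{ji}-p^c_i-b_{ij}$. By \eqref{eq:busa},
\begin{align}
\textstyle\sum_{i\in\tilde N_j}\alpha_{ij}(e^a_{ji}+e^b_{ij})&=(\tilde Lp^c)_j,\label{eq:id1}\\
\textstyle\sum_{i\in\tilde N_j}\alpha_{ij}e^a_{ij}&=p^L_j-x_j-(\tilde L\zeta)_j.\label{eq:id2}
\end{align}
Summing \eqref{eq:id1} over $j$ shows that a positively weighted sum of all components of $e$ vanishes. Hence
\begin{equation}\label{eq:res}
\|e\|\le C\|[e]_+\|
\end{equation}
for a constant $C$, and $e=0$ at any equilibrium. Then \eqref{eq:id1} makes $p^c$ a constant vector, and \eqref{eq:id2} gives $\sum_jx_j=\sum_jp^L_j$. With \eqref{eq:busb}, these are the optimality conditions of \eqref{eq:ogr}. Moreover,
\[
\tilde L\zeta=p^L-p^{M,*},\qquad a_{ij}=\zeta_i,\qquad b_{ij}=\zeta_j-\lambda^*.
\]
These equations define a line with direction $\one$. Substitution in \eqref{eq:bus} shows that each of its points is an equilibrium.
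\end{proof}

\section{Proof of Lemma~\ref{lem:bound}}\label{ap:bound}
We first bound the prices from below, which keeps the $\zeta_j$ close to one another. We then show that they cannot all grow without raising every price above $\lambda^*$.

In this proof $a,b,\zeta,s$ denote deviations from their values at $r^*$, and $p_j=p^c_j-\lambda^*$. Equations \eqref{eq:link} keep their form, and
\begin{equation}\label{eq:dev}
\zeta_j=\bar b_j+p_j,\qquad \bar a_j=\zeta_j+\gamma_j(p_j).
\end{equation}
By Lemma~\ref{lem:well}, all $a_{ij},b_{ij},\zeta_j$ are continuous, nondecreasing, and start in $[-\eps,\eps]$. In particular $p_j(0)\ge-2\eps$.

\textbf{Comparison:}
Suppose $\dot y\le k_{ij}[\varphi(t-T_{ij}(t))-y]_+$ almost everywhere. Fix $t>0$ and suppose $\Phi=\sup_{t'<t}\varphi(t')$ is finite. Then $y(t)\le y(0)+(1-\mathrm e^{-k_{ij}t})[\Phi-y(0)]_+$, so
\begin{equation}\label{eq:cmp}
y(t)\le y(0)\quad\text{or}\quad y(t)<\varphi(t')\text{ for some }t'<t .
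\end{equation}
Taking $y=a_{ij}$ gives
\begin{equation}\label{eq:az}
a_{ij}(t)\le z_i(t):=\max\{\eps,\zeta_i(t)\}\le\zeta_i(t)+2\eps .
\end{equation}
Next take $y=b_{ij}$, for a neighbor $i$ with $b_{ij}(t)\ge\bar b_j(t)$. It follows that, for every $j$ and $t>0$, either $\bar b_j(t)\le\eps$, or there are $i\in\tilde N_j$ and $t'\in[0,t)$ with
\begin{equation}\label{eq:alt}
p_j(t)-p_i(t')>\zeta_j(t)-a_{ji}(t').
\end{equation}

\textbf{Lower bound on prices:}
Choose $o$ with $\gamma_o(-\delta)\le\Gamma(-\delta)/n$, and write $h=h^o$. We claim that, for all $j$ and $t\ge0$,
\begin{equation}\label{eq:U}
U_j:=p_j+\kappa\zeta_j+2\eps h_j>-B_1,
\end{equation}
where $B_1=\delta+(2+\kappa)\eps$. This holds at time $0$. Suppose it first fails at time $t$ and bus $j$. Then $U_j(t)=-B_1$, and so $p_j(t)\le-\delta$.

Since $[u]_+-\kappa[v]_+\le[u-\kappa v]_+$, we may apply \eqref{eq:cmp} to $y=b_{ij}-\kappa a_{ij}$, with $\varphi$ the same combination of the components of $s_{ij}$. Both $y(0)$ and $\varphi(t')$, $t'<0$, are at most $(1+\kappa)\eps$. For $0\le t'<t$ we have $\varphi(t')=a_{ji}(t')-U_i(t')+2\eps h_i$. By \eqref{eq:az}, in all cases
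\[
b_{ij}(t)-\kappa a_{ij}(t)<\zeta_j(t)+B_1+2\eps(1+h_i).
\]
Averaging over $i\in\tilde N_j$ and using \eqref{eq:dev} gives
\[
U_j(t)>-B_1+2\eps\big(h_j-1-(Wh)_j\big)-\kappa\gamma_j(p_j(t)).
\]
If $j\ne o$, the middle term vanishes and the last is nonnegative. If $j=o$, these terms are at least $-2\eps(H+1)$ and $2\eps(H+1)$, respectively. Thus $U_j(t)>-B_1$, a contradiction.

We next claim that
\begin{equation}\label{eq:low}
p_j(t)>-P\quad\text{for all }j\text{ and }t\ge0 .
\end{equation}
Note that $P=B_1+(\kappa+2H)\eps$. Consider a first failure, at time $t>0$ and bus $j$. If $\zeta_j(t)\le\eps$, it contradicts \eqref{eq:U}. Let $\zeta_j(t)>\eps$. If $\bar b_j(t)\le\eps$, then $p_j(t)>0$. Otherwise \eqref{eq:alt} and \eqref{eq:az} give $p_j(t)>p_i(t')>-P$. This proves \eqref{eq:low}.

\textbf{Synchronization:}
Let $\Delta=|\Gamma(-P)|$. By \eqref{eq:low}, $\gamma_j(p_j)\ge-\Delta$. Then \eqref{eq:dev} and \eqref{eq:az} give $z_j\le(Wz)_j+\Delta$. For any bus $o$, the vector $v=z-\Delta h^o$ thus satisfies $v_j\le(Wv)_j$ for $j\ne o$. By connectivity its maximum is attained at $o$. Therefore
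\begin{equation}\label{eq:sync}
\max_jz_j(t)\le\min_jz_j(t)+H\Delta .
\end{equation}
Let $t_1\in[0,\infty]$ be the first time at which $\zeta_j\ge\eps$ for all $j$. Up to that time $\min_jz_j=\eps$. Hence, on every link,
\begin{align}
a_{ij}(t)&\le Z:=\eps+H\Delta&&\text{for }t\le t_1,\label{eq:early}\\
a_{ij}(t)&\le\zeta_i(t)&&\text{for }t\ge t_1.\label{eq:late}
\end{align}

\textbf{Path potentials:}
Consider the finitely many walks $\pi=(j_0,\dots,j_k)$, $0\le k\le n$, in the communication graph for which $j_0,\dots,j_{k-1}$ are distinct. Put $w_l=\beta^{n-l}\le1$ and
\begin{align*}
\Gamma_\pi&=\Gamma-\textstyle\sum_{l<k}w_l\gamma_{j_l},\\
\Sigma_\pi&=\textstyle\sum_{l=1}^kw_l\big(\bar a_{j_l}-\beta a_{j_{l-1}j_l}\big).
\end{align*}
The function $\Gamma_\pi$ is a combination of the $\gamma_i$ with coefficients in $[0,1]$. It is therefore nondecreasing, and at least $-\Delta$ on $[-P,\infty)$. By the choice of $\beta$, each summand of $\Sigma_\pi$ is a nonnegative combination of components of $a$, of total weight at most one. So $\Sigma_\pi$ is nondecreasing in time and at least $-n\eps$.

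Writing $j=j_k$, define
\begin{align}
A_\pi&=p_j+\Gamma_\pi(p_j)+\Sigma_\pi-w_k\bar a_j\label{eq:A1}\\
&=p_j+\Gamma(p_j)-w_0\bar a_{j_0}\nonumber\\
&\quad+\textstyle\sum_{l<k}w_l\big(\bar a_{j_l}-a_{j_lj_{l+1}}-\gamma_{j_l}(p_j)\big).\label{eq:A2}
\end{align}
We claim that, for all $\pi$ and $t\ge0$,
\begin{equation}\label{eq:Aclaim}
A_\pi(t)>-B_2,\qquad B_2:=P+\Delta+n\eps+Z .
\end{equation}
For $t\le t_1$ this follows from \eqref{eq:low}, \eqref{eq:early} and \eqref{eq:A1}. Suppose it first fails at a time $t>t_1$, for a walk $\pi$.

We may assume that $\pi$ has no repeated bus. Indeed, if $j$ occurs earlier in $\pi$, choose $m<k$ minimizing $p_{j_m}(t)$. Then $p_{j_m}\le p_j$. Replacing $p_j$ by $p_{j_m}$ in \eqref{eq:A2} does not increase that expression, as $\Gamma_\pi$ is nondecreasing. The bracket with index $l\ge m$ becomes
\[
\zeta_{j_l}-a_{j_lj_{l+1}}+\gamma_{j_l}(p_{j_l})-\gamma_{j_l}(p_{j_m}),
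\]
which is nonnegative by \eqref{eq:late}. Dropping these terms leaves $A_{(j_0,\dots,j_m)}(t)$. So the claim also fails at time $t$ for this prefix.

Now $\hat\Gamma=\Gamma_\pi-w_k\gamma_j$ also has coefficients in $[0,1]$, and \eqref{eq:dev} gives
\begin{equation}\label{eq:A3}
A_\pi=p_j+\hat\Gamma(p_j)+\Sigma_\pi-w_k\zeta_j .
\end{equation}
If $\bar b_j(t)\le\eps$, then
\[
A_\pi(t)\ge(1-w_k)p_j(t)-\Delta-n\eps-\eps>-B_2,
\]
a contradiction. Otherwise take $i$ and $t'$ as in \eqref{eq:alt}. By \eqref{eq:late}, $c:=\zeta_j(t)-a_{ji}(t')\ge0$, so $p_j(t)>p_i(t')$. The walk $\pi'=(j_0,\dots,j_k,i)$ belongs to our family, and
\[
A_{\pi'}=p_i+\hat\Gamma(p_i)+\Sigma_\pi-w_ka_{ji}.
\]
Compare this with \eqref{eq:A3}. Monotonicity of $\hat\Gamma$ and $\Sigma_\pi$ yields
\[
A_\pi(t)-A_{\pi'}(t')\ge p_j(t)-p_i(t')-w_kc>0 .
\]
As $t'<t$, we get $A_\pi(t)>-B_2$, again a contradiction. This proves \eqref{eq:Aclaim}. For $k=0$ it says that
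\begin{equation}\label{eq:key}
\beta^n\bar a_j<B_2+p_j+\Gamma(p_j),\qquad j\in N .
\end{equation}

\textbf{Boundedness:}
Suppose that the right side of the equation for $a_{ij}$ is positive at a time $t>t_1$. The value being read is at most $\zeta_i(t)$, so \eqref{eq:late} is strict on this link. Summing over all directed links $l\to m$ gives
\[
\sum_md_m\gamma_m(p_m)=\sum_{l\to m}\alpha_{lm}(a_{lm}-\zeta_l)<0 .
\]
Thus some bus $o$ has $p_o(t)<0$. By \eqref{eq:key} and \eqref{eq:dev}, $z_o(t)\le\beta^{-n}B_2+\Delta$. Then \eqref{eq:az} and \eqref{eq:sync} give
\[
a_{ij}(t)\le R:=\beta^{-n}B_2+(H+1)\Delta .
\]
So $a_{ij}$ cannot increase while it exceeds $R$. With \eqref{eq:early}, this shows $a_{ij}\le R$ at all times. Finally, \eqref{eq:cmp} and \eqref{eq:low} give $b_{ij}\le R+P$. Both variables are at least $-\eps$, and $\eps\le P$, so \eqref{eq:bound} follows.\hfill$\square$

\section{Proof of Lemma~\ref{lem:conv}}\label{ap:conv}
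By Lemma~\ref{lem:bound}, the nondecreasing function $r$ has a finite limit $r(\infty)$, and $s(t)\to S(r(\infty))$. Suppose that a component of $S(r(\infty))-r(\infty)$, on the link $i\to j$, equals $2c>0$. For large $t_0$, that component of $\dot r$ is at least $k_{ij}c$ almost everywhere on the set in Assumption~\ref{as:fresh}. This contradicts boundedness. Hence $S(r(\infty))\le r(\infty)$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}\label{ap:main}
\textbf{Controller:}
Add to $Q_j$ the squared distance from the interval $[p_j^{M,*}-1,p_j^{M,*}+1]$. The modified derivatives map onto $\mathbb R$ and the equilibria are unchanged, so Lemmas~\ref{lem:bound} and~\ref{lem:conv} apply. The bound \eqref{eq:bound} becomes arbitrarily small on choosing first $\delta$ and then $\eps$ small. For small $\eps$ each $x_j$ therefore stays in the interval above, and the solution is also that of the unmodified controller. Thus $r-r^*$ and $p^c-\lambda^*\one$ are small uniformly in time and in the pattern. Under Assumption~\ref{as:fresh}, $r$ converges to an equilibrium and $p^c\to\lambda^*\one$.

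\textbf{Power system:}
Equations \eqref{eq:plant}, \eqref{eq:input} have the form $\dot\xi=F(\xi)+v(t)$, where $F$ is continuous and $v$ is linear in $p^c-\lambda^*\one$. Solutions are unique forward in time, because $F$ is Lipschitz apart from the decreasing terms $-Q_j'$. With $\tilde p=p^M-p^{M,*}$, take the usual energy function \cite{kasis,LWL}
\begin{align*}
V={}&\sum_{j\in G}\Big(\frac{M_j\omega_j^2}2+\frac{\tau_j\tilde p_j^2}{2k_{g,j}k_{c,j}}\Big)\\
&+\sum_{(i,j)\in E}Y_{ij}\int_{\eta^*_{ij}}^{\eta_{ij}}(\sin\theta-\sin\eta^*_{ij})\,d\theta .
\end{align*}
It is positive definite near $\xi^*$ by Assumption~\ref{as:angle}. For $v=0$,
\[
\dot V=-\sum_{j\in N}\Lambda_j\omega_j^2-\sum_{j\in G}\tilde p_j\big(Q_j'(p^M_j)-Q_j'(p^{M,*}_j)\big).
\]
Along a solution with $\dot V\equiv0$ we have $\omega=0$, $\tilde p=0$ and $D(f-f^*)=0$. As $\eta-\eta^*\in\im D^T$, this gives $(\eta-\eta^*)^T(f-f^*)=0$, and so $\eta=\eta^*$ locally. By LaSalle's principle, $\xi^*$ is asymptotically stable for $v=0$.

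We use the converse theorem of Kurzweil \cite{kurzweil}: near an asymptotically stable equilibrium of a continuous vector field $F$, there is a smooth positive definite $V_1$ with $\nabla V_1^TF<0$ away from the equilibrium. By compactness, for all small $0<c'<c$ there is a $\mu>0$ such that $\dot V_1\le-\mu$ whenever $c'\le V_1\le c$ and $\|v\|\le\mu$. Hence each small sublevel set is invariant when $\sup_t\|v\|$ is small enough, and in it $\xi\to\xi^*$ if $v\to0$. This proves 1) and 2).

For quadratic costs, $\Gamma$ is linear, and \eqref{eq:bound} with $\delta=\eps$ is linear in $\eps$. If the flows are also linear, the power system is an asymptotically stable linear system. The last claim then follows from Lemmas~\ref{lem:bound} and~\ref{lem:conv}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:rate}}\label{ap:rate}
Below, $C$ denotes constants independent of $T$ and the pattern. Near $\lambda^*$, each $g_j$, $j\in G$, is $C^1$ with positive derivative. For small $\eps$, Lemma~\ref{lem:bound} with $\delta=\eps$ gives
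\begin{equation}\label{eq:lip}
\sup_{t\ge0}\|r(t)-r^*\|\le C\eps,
\end{equation}
with the same constant for every equilibrium $r^*$.

For integers $m\ge0$, let $R_m=\one^T(r(\infty)-r(mT))$. Fix $m$, and put $\vartheta=R_m-R_{m+2}\le C\eps$ and $t=(m+2)T$. By monotonicity, $r$ and $s$ vary by at most $C\vartheta$ on $[t-2T,t]$. Integrating \eqref{eq:rect} over $[t-T,t]$ shows that $e=S(r(t))-r(t)$ satisfies $\|[e]_+\|\le C\vartheta$. By \eqref{eq:res}, $\|e\|\le C\vartheta$.

By \eqref{eq:id1}, the components of $p^c(t)$ differ by at most $C\vartheta$. Summing \eqref{eq:id2} gives $|\sum_j(g_j(p^c_j)-p^L_j)|\le C\vartheta$. So $p^c$ and $x$ are within $C\vartheta$ of $\lambda^*\one$ and $p^{M,*}$. By \eqref{eq:id2} again, $\zeta(t)$ is within $C\vartheta$ of a solution of $\tilde L\zeta=p^L-p^{M,*}$. It follows that $r(t)$, and $s$ on $[t-T,t]$, are within $C\vartheta$ of one equilibrium.

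Older messages are never read after time $t$, so we may apply \eqref{eq:lip} from that time. This gives $R_{m+2}\le C(R_m-R_{m+2})$, that is, $R_{m+2}\le\frac C{1+C}R_m$. The estimate for $r$, and hence for $p^c$, follows.

The linearization of $F$ at $\xi^*$ is a power system with quadratic costs and linear flows. It is asymptotically stable by Appendix~\ref{ap:main}. A quadratic Lyapunov function then gives, for small $\eps$ and some $c_1>0$,
\[
\|\xi(t)-\xi^*\|\le C\eps\,\mathrm e^{-c_1t}+C\int_0^t\mathrm e^{-c_1(t-t')}\|v(t')\|\,dt' .
\]
Since $T\ge1$, the result follows on decreasing $c$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:linear}}\label{ap:linear}
Suppose that (U) and (C) hold for infinitely many even $n$, and consider only such $n$. Put $\mathsf B=\mathsf B_-+\mathsf B_+$. An admissible delay can keep $t-T(t)=-1$ for any finite time. So by (U), solutions with $p^L=0$ stay bounded when the delayed terms are frozen at arbitrary values $\hat z_j$.

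\textbf{Ranges:}
Let $\ell^T\mathsf A=0$. With frozen messages and $p^L=0$, the function $\ell^T\mathsf E(z_1-z_2)-\ell^T\mathsf b_\omega\eta_{12}$ has the constant derivative
\[
\ell^T\mathsf B_-(\hat z_0-\hat z_1)+\ell^T\mathsf B_+(\hat z_2-\hat z_3).
\]
This must vanish for all $\hat z$. Hence $\im\mathsf B_\pm\subseteq\im\mathsf A$.

\textbf{Loss of rank:}
The matrix $\mathsf A(\mu)=\mathsf A+\mu^{-1}\mathsf B_-+\mu\mathsf B_+$ maps into the complexified range of $\mathsf A$. Suppose that $\mathsf A(1)$ maps onto it. By (C), the demand $p^L=\one$ has an optimal equilibrium with $\omega=0$. Averaging it over $j$ gives $z^0$ with $\mathsf A(1)z^0=-\mathsf b_L$ and $\mathsf c^Tz^0=1$. By surjectivity, $\mathsf A(\mu)z(\mu)=-\mathsf b_L$ has solutions with $z(\mu)\to z^0$ as $\mu\to1$.

Take $\mu=\mathrm e^{2\pi\ii/n}$, $p^L_j=\re\mu^j$, $z_j=\re(\mu^jz(\mu))$ and $\omega=0$. The injections sum to zero, so suitable angles make this an equilibrium. By (C) it is optimal, which means $p^M=0$. But $p^M_0=\re\mathsf c^Tz(\mu)\to1$ as $n\to\infty$. This contradiction shows that
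\begin{equation}\label{eq:rank}
\dim\ker(\mathsf A+\mathsf B)>k:=\dim\ker\mathsf A .
\end{equation}

\textbf{Alternating solutions:}
Let $p^L=0$ and $(z_j,\omega_j,\eta_{j,j+1})=(-1)^jX$, with $X=(z,\omega,\eta)$. The closed loop becomes
\begin{equation}\label{eq:altsys}
\mathcal E\dot X=\mathcal AX-\mathcal BX(t-T(t)),
\end{equation}
where $\mathcal E=\operatorname{diag}(\mathsf E,M,1)$, $\mathcal BX=(\mathsf Bz,0,0)$ and
\[
\mathcal AX=(\mathsf Az+\mathsf b_\omega\omega,\ \mathsf c^Tz-\Lambda\omega-2Y\eta,\ 2\omega).
\]
From these formulas, $\im\mathcal B\subseteq\im\mathcal A$, $\dim\ker\mathcal A=k$ and $\dim\ker(\mathcal A+\mathcal B)>k$. The space $\mathcal S=\{X:\mathcal EX\in\im\mathcal A\}$ has codimension at most $k$. It therefore contains a real $X_0\ne0$ with $(\mathcal A+\mathcal B)X_0=0$.

If $\mathcal Av=0$ and $\mathcal Ev=\mathcal Au$, then $u+tv$ solves \eqref{eq:altsys} with the messages frozen at zero, so $v=0$. Thus $\mathcal A:\mathcal S\to\im\mathcal A$ is injective, and by dimension it is bijective. The same then holds for $\mathcal A+\mathcal B/q$ for all but finitely many $q\in(0,1)$. Fix such a $q$, let $\theta=\pi/\ln(1/q)$, and solve $(\mathcal A+\mathcal B/q)X_1=\ii\theta\mathcal EX_0$. Since $q^{\ii\theta}=-1$, the function $\hat X(t)=t^{\ii\theta}(X_0+X_1/t)$ satisfies
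\[
\mathcal E\dot{\hat X}(t)-\mathcal A\hat X(t)+\mathcal B\hat X(qt)=(\ii\theta-1)t^{\ii\theta-2}\mathcal EX_1 .
\]
Start \eqref{eq:altsys} at a large time $t_0$, with $T(t)=(1-q)t$ and history $\re\hat X$ on $[qt_0,t_0]$. This delay is admissible when any time from $t_0$ on is taken as the origin. The residual above is $O(t^{-2})$ and enters only the differential rows. By variation of constants and (U), the solution stays within $O(1/t_0)$ of $\re\hat X$, and hence of $\cos(\theta\ln t)X_0$. For large $t_0$ it does not converge, contradicting (C).\hfill$\square$

\section{Proofs of Corollaries~\ref{cor:tie}--\ref{cor:obs}}\label{ap:ext}
\begin{proof}[Proof of Corollary~\ref{cor:tie}]
With \eqref{eq:tie}, the problem splits into one problem of the form \eqref{eq:ogr} per area. The controller part of Appendix~\ref{ap:main} applies to each. The power system part uses only that $p^c_j-Q_j'(p^{M,*}_j)$ is small and tends to zero.
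\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
The first line of \eqref{eq:box} has the form \eqref{eq:supply}. The smallest root exists because the problem is feasible and $\sum_jp^L_j>\sum_jp^{\min}_j$. By \eqref{eq:id1}--\eqref{eq:res}, every equilibrium has a common price and balances the demand, so its schedule is $p^{M,*}$. By Lemmas~\ref{lem:bound} and~\ref{lem:conv}, $x-p^{M,*}$ is uniformly small, and tends to zero under Assumption~\ref{as:fresh}.

In $V$, replace $k_{g,j}k_{c,j}$ by $\Lambda_j$. When $x=p^{M,*}$, generation bus $j$ contributes to $\dot V$ at most
\[
-\Lambda_j\omega_j^2+(1+k_j/\Lambda_j)|\omega_j\tilde p_j|-\tilde p_j^2/\Lambda_j .
\]
This is negative definite since $k_j<\Lambda_j$. For general $x$, the vector field changes by at most a constant times $\|x-p^{M,*}\|$. The rest of Appendix~\ref{ap:main} is unchanged. Finally, $I_j$ is invariant because $k_{g,j}u_j\in I_j$.
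\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
By \eqref{eq:swing}, $\chi(t)=p^L$ for $t\ge T_o$. The solution of \eqref{eq:bus} is Lipschitz in $r$ and in the demand. Gronwall's inequality thus keeps $r$, $s$ and $p^c$ within $C\eps$ of their equilibrium values on $[0,T_o]$, with $C$ independent of the pattern. Apply the controller part of Appendix~\ref{ap:main} from time $T_o$, and the power system part from time $0$.
\end{proof}

\end{document}
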